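\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[The ML-degree of a star tree by counting splits]{The ML-Degree of the Brownian Motion Star Tree Model by Counting Splits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Brownian motion tree model on a star tree consists of the centered Gaussian distributions whose covariance matrices have equal off-diagonal entries. Coons, Cox, Maraj and Nometa proved that its maximum likelihood degree is $2^{n+1}-2n-3$ when the tree has $n+1$ leaves. We give a short, elementary proof. For one symmetric choice of data, the score equations reduce to a single quadratic equation in one variable. The critical points are then one real point and one conjugate pair for each nontrivial split of the leaves. The implicit function theorem and a boundedness argument show that the count is the same for all nearby data.
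\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Brownian motion tree (BMT) models go back to Felsenstein \cite{Fel73}, who used them to describe how a continuous trait drifts along a phylogeny. The tree has leaves $0,\dots,n$ and no vertex of degree two, and leaf $0$ serves as the root. The trait values at the other leaves form a centered Gaussian vector, in which the covariance of two leaves depends only on their most recent common ancestor. This paper concerns the \emph{star tree}, which has a single internal node. Throughout, we therefore have $n\ge 2$.

\begin{defn}\label{def:model}
For $t=(t_0,\dots,t_n)$, put
\[
\Sigma(t)=\diag(t_1,\dots,t_n)+t_0\one\one^T,
\]
where $\one$ denotes the all-ones vector. The \emph{BMT model on the star tree with $n+1$ leaves} consists of the Gaussian distributions with mean zero whose covariance matrix is a real positive definite matrix $\Sigma(t)$.
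\end{defn}

To fit the model to data by maximum likelihood, one looks among the critical points of the log-likelihood function. The number of complex critical points for generic data is the \emph{maximum likelihood degree} (ML-degree) of the model. Sturmfels, Uhler and Zwiernik computed it for star trees with $n\le 9$ \cite[Section~4]{SUZ20}, and Sturmfels, Timme and Zwiernik computed it for other small trees \cite{STZ20}. The general formula for star trees was proved by Coons, Cox, Maraj and Nometa \cite{CCMN}, who attribute the conjecture to Am\'endola and Zwiernik.

\begin{theorem}[\cite{CCMN}]\label{thm:main}
For every $n\ge2$, the BMT model on the star tree with $n+1$ leaves has ML-degree $2^{n+1}-2n-3$.
\end{theorem}

The proof in \cite{CCMN} is the only earlier one known to us. It uses the toric description of the model \cite{BCEMR,SUZ20} to pass to a double cover, and writes the likelihood there by means of the Cayley--Pr\"ufer formula. It then applies B\'ezout's theorem to $n+2$ quadrics, and subtracts the multiplicities of $n+2$ points at infinity. These multiplicities are computed with standard bases in power series rings.

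Our proof needs no toric geometry, intersection theory or local algebra. We write down all critical points for one data matrix, and check that their number is stable under perturbation. This also gives the formula a combinatorial meaning. There are $2^n-n-2$ \emph{nontrivial splits} of the leaves, that is, partitions into two parts of size at least two. Each contributes two critical points, and there is one more:
\[
2^{n+1}-2n-3=1+2\,(2^n-n-2).
\]

Counting solutions at a special parameter value is a classical idea, which underlies parameter continuation \cite{MS89}. The closest use of it that we know is by Am\'endola, Dinu, Micha{\l}ek and Vodi\v{c}ka \cite{ADMV}. They took the identity matrix as data to bound from below the ML-degree of the Gaussian graphical model of a cycle, and Dinu and Vodi\v{c}ka \cite{DV} later proved that this bound is exact. Our contribution is the form \eqref{eq:F} of the score equations, their explicit solution for symmetric data, and the resulting proof of Theorem~\ref{thm:main}.

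\subsection{Structure of the paper}
Section~\ref{sec:score} turns the score equations into $n+1$ quadratic equations. Section~\ref{sec:star} solves them for symmetric data and proves Theorem~\ref{thm:main}. Section~\ref{sec:discussion} contains remarks that the proof does not use.

\section{Score Equations}\label{sec:score}

\subsection{The likelihood function}
Up to constants, the log-likelihood of a sample covariance matrix $S=(s_{ij})$ is
\[
\ell(t\,|\,S)=-\log\det\Sigma(t)-\tr\bigl(S\,\Sigma(t)^{-1}\bigr).
\]
We allow $S$ to be any complex symmetric $n\times n$ matrix. A \emph{critical point} is a point $t\in\CC^{n+1}$ with $\det\Sigma(t)\neq0$ that solves the \emph{score equations} $\partial\ell/\partial t_i=0$ for $i=0,\dots,n$.

\begin{defn}\label{def:mld}
The \emph{ML-degree} of the model is the number of critical points, counted with multiplicity, for all $S$ in a dense Zariski open set of symmetric matrices.
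\end{defn}

This is the standard definition \cite{BCEMR,CCMN,STZ20}. Matrix inversion is an automorphism of the variety of invertible symmetric matrices, so using concentration matrices, as in \cite{CCMN}, gives the same count.

As in \cite{CCMN,SUZ20}, we record the data by the numbers $c_{ij}=c_{ji}$ given by
\[
c_{0i}=s_{ii}\quad(1\le i\le n),\qquad c_{ij}=s_{ii}+s_{jj}-2s_{ij}\quad(1\le i<j\le n).
\]
These are linear coordinates on the space of symmetric matrices. Where all $t_i$ are nonzero, put
\[
x_i=\frac1{t_i},\qquad w=\sum_{i=0}^n x_i,\qquad q=\sum_{0\le i<j\le n}c_{ij}x_ix_j .
\]
The usual formulas for a rank one update of a diagonal matrix give
\[
\det\Sigma=\frac{w}{x_0\cdots x_n},\qquad
(\Sigma^{-1})_{ij}=\delta_{ij}x_i-\frac{x_ix_j}{w}\quad(1\le i,j\le n).
\]
Hence $w\tr(S\Sigma^{-1})=\sum_{i\ge1}s_{ii}x_i(w-x_i)-2\sum_{1\le i<j}s_{ij}x_ix_j=q$, and
\begin{equation}\label{eq:ell}
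\ell=\sum_{i=0}^n\log x_i-\log w-\frac qw
\qquad\text{on}\quad U=\{x\in\CC^{n+1}: x_0\cdots x_n\,w\neq0\}.
\end{equation}
In particular, $\det\Sigma$ and $\tr(S\Sigma^{-1})$ are unchanged when the labels $0,\dots,n$ are permuted simultaneously in $t$ and $c$. By continuity, this remains true where some $t_i$ vanishes.

\subsection{A system of quadrics}
Define $F(x\,|\,S)=(f_0,\dots,f_n)$ by
\begin{equation}\label{eq:F}
f_i=\sum_{j\neq i}\bigl(c_{ij}x_ix_j-x_i-x_j\bigr),
\end{equation}
where $j$ ranges over $\{0,\dots,n\}\setminus\{i\}$.

\begin{prop}\label{prop:score}
The critical points with $t_0\cdots t_n\ne0$ correspond, with multiplicities, to the zeros of $F(\,\cdot\,|\,S)$ in $U$.
\end{prop}

\begin{proof}
We have $f_i=x_i\,\partial q/\partial x_i-w-(n-1)x_i$, and so $\sum_j f_j=2(q-nw)$. Differentiating \eqref{eq:ell} gives
\[
wx_i\frac{\partial\ell}{\partial x_i}
=w-x_i-x_i\frac{\partial q}{\partial x_i}+\frac{x_iq}{w}
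=-f_i+\frac{x_i}{2w}\sum_{j=0}^n f_j .
\]
The matrix $I-x\one^T/(2w)$ has determinant $1/2$, and $wx_i$ does not vanish on $U$. Thus the partial derivatives of $\ell$ and the polynomials $f_i$ generate the same ideal of regular functions on $U$.
\end{proof}

\section{The ML-degree of a Star Tree}\label{sec:star}

Let $S^*$ be the positive definite matrix with $1$ on the diagonal and $1/2$ elsewhere. It is the data matrix for which every $c_{ij}$ equals $1$. We call a zero of $F(\,\cdot\,|\,S)$ \emph{simple} if the Jacobian matrix of $F$ with respect to $x$ is invertible there. A simple zero has multiplicity one.

\begin{lemma}\label{lem:solve}
The system $F(\,\cdot\,|\,S^*)$ has exactly $2^{n+1}-2n-2$ zeros in $\CC^{n+1}$, and all of them are simple. One is the origin, and the others lie in $U$.
\end{lemma}

\begin{proof}
Put $y_i=x_i-1$ and $h=y_0+\dots+y_n$. Since $x_ix_j-x_i-x_j=y_iy_j-1$, the system becomes
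\begin{equation}\label{eq:y}
f_i=y_i(h-y_i)-n=0,\qquad i=0,\dots,n.
\end{equation}

\emph{Counting the zeros.} If $y$ is a solution, then every $y_i$ is one of the roots $a,b$ of the polynomial $z^2-hz+n$. These satisfy $ab=n$ and $a+b=h$. They are distinct, since $a=b$ would give $2a=h=(n+1)a$ and hence $a=0$. So $y$ determines an unordered partition $\{A,B\}$ of $\{0,\dots,n\}$, possibly with an empty part, such that $y_i=a$ on $A$ and $y_i=b$ on $B$. Write $\alpha=|A|-1$ and $\beta=|B|-1$, so that $\alpha+\beta=n-1>0$. As $h=|A|a+|B|b$, the conditions on $a$ and $b$ read
\begin{equation}\label{eq:ab}
ab=n,\qquad \alpha a+\beta b=0 .
\end{equation}
Conversely, given $\{A,B\}$, each solution $(a,b)$ of \eqref{eq:ab} defines a solution of \eqref{eq:y} with that partition.

If $\alpha$ or $\beta$ is zero, then the other is not, and \eqref{eq:ab} has no solution. Otherwise it has exactly two, namely
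\[
a=\pm\sqrt{-n\beta/\alpha},\qquad b=n/a,
\]
and these give two distinct vectors $\pm y$. There are $2^n$ partitions, of which $n+1$ have a part of size one. Hence there are $2(2^n-n-1)$ zeros.

\emph{Locating the zeros.} The partition with $B=\emptyset$ has $(\alpha,\beta)=(n,-1)$ and $a=\pm1$. It gives the origin $x=0$ and the point $x=(2,\dots,2)\in U$. For a nontrivial split we have $\alpha,\beta>0$, so $a$ and $b$ are purely imaginary. Then every $x_i$ has real part $1$, and $x\in U$.

\emph{Simplicity.} Let $v$ lie in the kernel of the Jacobian at a zero, and put $\tau=\sum_iv_i$. Differentiating \eqref{eq:y} gives $(h-2y_i)v_i+y_i\tau=0$. Since $h=a+b$, this says
\[
(a-b)v_i=a\tau\quad(i\in A),\qquad (a-b)v_i=-b\tau\quad(i\in B).
\]
Summing over all $i$ yields $(\alpha a-\beta b)\tau=0$. By \eqref{eq:ab}, we have $\alpha a-\beta b=2\alpha a\neq0$. Thus $\tau=0$, and then $v=0$ because $a\ne b$.
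\end{proof}

\begin{example}
For $n=3$, the seven zeros in $U$ are $(2,2,2,2)$ and the six rearrangements of $(\zeta,\zeta,\bar\zeta,\bar\zeta)$, where $\zeta=1+\sqrt{-3}$. The latter form three conjugate pairs, one for each of the splits $01|23$, $02|13$ and $03|12$.
\end{example}

When $S$ moves away from $S^*$, further critical points could enter from infinity, or lie outside the chart $U$. The next two lemmas exclude these possibilities.

\begin{lemma}\label{lem:bounded}
If $S^{(k)}\to S^*$ and $F(x^{(k)}\,|\,S^{(k)})=0$ for all $k$, then the sequence $x^{(k)}$ is bounded.
\end{lemma}

\begin{proof}
Suppose not, and drop the index $k$ from the notation. After passing to a subsequence and permuting the labels, we may assume that $|x_0|=\max_i|x_i|\to\infty$ and that $x/x_0$ tends to a vector $u$ with $u_0=1$. Dividing $f_i=0$ by $x_0^2$ and taking limits gives $u_i\bigl(\sum_ju_j-u_i\bigr)=0$. So every nonzero coordinate of $u$ equals the sum of all coordinates, which forces $u=(1,0,\dots,0)$.

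For $i\ge1$, dividing $f_i=0$ by $x_0$ gives
\[
x_i\sum_{j\ne i}c_{ij}\frac{x_j}{x_0}=\sum_{j\neq i}\frac{x_i+x_j}{x_0}.
\]
Both sums tend to $1$, so $x_i\to1$. Finally, the terms involving $x_0$ cancel in $f_1+\dots+f_n-f_0$, and therefore
\[
0=f_1+\dots+f_n-f_0=2\sum_{1\le i<j\le n}(c_{ij}x_ix_j-x_i-x_j)\longrightarrow -n(n-1).
\]
This is impossible for $n\ge2$.
\end{proof}

\begin{lemma}\label{lem:chart}
For all $S$ in a neighborhood of $S^*$, every critical point has $t_0\cdots t_n\neq0$.
\end{lemma}

\begin{proof}
By the symmetry noted after \eqref{eq:ell}, which fixes $S^*$, it suffices to exclude $t_0=0$. We have
\[
d\ell=\tr\bigl(\Sigma^{-1}(S-\Sigma)\Sigma^{-1}\,d\Sigma\bigr).
\]
So at a critical point, the matrix $\Sigma^{-1}(S-\Sigma)\Sigma^{-1}$ has zero diagonal, and its entries sum to zero. If $t_0=0$, these entries are $(s_{ij}-\delta_{ij}t_i)/(t_it_j)$. Hence $t_i=s_{ii}$ for $i\geq1$, and
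\[
\sum_{1\le i<j\le n}\frac{s_{ij}}{s_{ii}s_{jj}}=0.
\]
The left side is positive at $S^*$, so this equation fails near $S^*$.
\end{proof}

The theorem now follows by perturbing $S^*$.

\begin{mainthm}
For every $n\ge2$, the BMT model on the star tree with $n+1$ leaves has ML-degree $2^{n+1}-2n-3$.
\end{mainthm}

\begin{proof}
Apply the implicit function theorem at the $2^{n+1}-2n-2$ simple zeros in Lemma~\ref{lem:solve}. It gives disjoint open neighborhoods of these points such that, for all $S$ near $S^*$, each neighborhood contains exactly one zero of $F(\,\cdot\,|\,S)$, and this zero is simple. We may choose all the neighborhoods inside $U$, except for that of the origin.

For $S$ close enough to $S^*$, there are no further zeros. Otherwise we could pick zeros outside these neighborhoods along a sequence $S^{(k)}\to S^*$. By Lemma~\ref{lem:bounded} they would accumulate at a zero of $F(\,\cdot\,|\,S^*)$ outside the neighborhoods, and no such zero exists.

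Since $F(0\,|\,S)=0$ for every $S$, the zero near the origin is the origin itself, which is not in $U$. So $F(\,\cdot\,|\,S)$ has exactly $2^{n+1}-2n-3$ zeros in $U$, all simple. By Proposition~\ref{prop:score} and Lemma~\ref{lem:chart}, this is the number of critical points, counted with multiplicity, for every $S$ in a Euclidean neighborhood of $S^*$. Such a neighborhood meets every dense Zariski open set, so this number is the ML-degree.
\end{proof}

\section{Discussion}\label{sec:discussion}

Boege, Coons, Eur, Maraj and R\"ottger \cite{BCEMR} showed that the \emph{reciprocal} ML-degree of the star tree model is $r=2^n-n-1$. Theorem~\ref{thm:main} thus says that the ML-degree is $2r-1$, and our proof accounts for this relation. In the toric parameters $\theta_i$ of \cite{BCEMR}, which are defined up to a common sign, the reciprocal score equations prescribe the values of $\theta_i\sum_{j\ne i}\theta_j$. The system \eqref{eq:y} has exactly this form. In our setting $y$ and $-y$ count separately, and the solution $y=-\one$ is discarded.

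The paper \cite{CCMN} also proves that, for any tree, the ML-degree does not depend on which leaf is the root. Their change of variables has a short description. The span $\cL$ of the covariance matrices in the model is spanned by the matrices $g_eg_e^T$, where $g_e$ is the indicator vector of the leaves below the edge $e$ \cite[Section~2]{SUZ20}. Identify $\CC^n$ with $\CC^{n+1}/\CC\one$ by setting the root coordinate to zero. In this quotient the indicator vectors of the two sides of $e$ are opposite, so $g_e\otimes g_e$ does not depend on the root. Rerooting is therefore a change of basis $P$ that takes $\cL$ to $P\cL P^T$. Replacing $(\Sigma,S)$ by $(P\Sigma P^T,PSP^T)$ alters the log-likelihood only by a constant, so the ML-degree is preserved.

Lemma~\ref{lem:solve} depends on the full permutation symmetry of the leaves, and we make no claim about the value of the ML-degree for other trees. It would be interesting to find data for such trees at which all critical points can again be listed.

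\end{document}
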